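# An exact formula and exponentially accurate uniform approximations for the prolate spheroidal wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract**— Bonami and Karoui approximated the prolate spheroidal wave function $\psi_{n,c}$, its value at $1$ and its Sturm–Liouville eigenvalue $\chi_n$ when $q=c^2/\chi_n<1$, with errors of order $[(1-q)\sqrt{\chi_n}]^{-1}$. We remove the condition on $q$ and approximate all three to every order in $1/(n+c)$. A suitable truncation has error $O(e^{-\delta(n+c)})$, uniformly in $n$, $c$ and $x\in[-1,1]$. At $x=1$ this is a relative error. We also prove a formula with no error term: every $\psi_{n,c}$ is the Liouville transform of a Coulomb wave function by a conformal map of a half-plane.

## 1. Introduction

Slepian and Pollak [15] showed that the prolate spheroidal wave functions (PSWFs) solve the problem of concentrating a band-limited signal on an interval. For a bandwidth $c>0$, the PSWFs $\psi_n=\psi_{n,c}$ are the common bounded eigenfunctions on $(-1,1)$ of
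$$\mathcal L_c\psi=-\big((1-x^2)\psi'\big)'+c^2x^2\psi,\qquad \mathcal Q_c\psi(x)=\int_{-1}^1\frac{\sin c(x-y)}{\pi(x-y)}\,\psi(y)\,dy .$$
The eigenvalues are $\chi_0<\chi_1<\cdots$ and $\lambda_n\in(0,1)$, respectively. The function $\psi_n$ is entire, has the parity of $n$, and has $n$ zeros in $(-1,1)$. We normalize it by $\|\psi_n\|_{L^2(-1,1)}=1$ and $\psi_n(1)>0$.

For $\chi>0$, put $q=c^2/\chi$, let $x_*=q^{-1/2}$ be the turning point, and let
$$\mathcal A(\chi)=\int_0^{\min(1,x_*)}\sqrt{\frac{\chi-c^2x^2}{1-x^2}}\,dx. \tag{1}$$
For $q<1$ we have $\mathcal A=\sqrt\chi\,\mathbf E(\sqrt q)$ and $\mathcal A'=\mathbf K(\sqrt q)/(2\sqrt\chi)$, where $\mathbf E,\mathbf K$ are the complete elliptic integrals. Let $S(x)=\int_x^1\sqrt{(1-qy^2)/(1-y^2)}\,dy$. Bonami and Karoui [2] proved that, for $q=c^2/\chi_n<1$,
$$\psi_n(x)\approx\frac{\psi_n(1)\sqrt{S(x)}\,J_0(\sqrt{\chi_n}S(x))}{(1-x^2)^{1/4}(1-qx^2)^{1/4}},\qquad \psi_n(1)^2\approx\frac{\pi}{4\mathcal A'(\chi_n)},\qquad \mathcal A(\chi_n)\approx\frac\pi2\Big(n+\frac12\Big). \tag{2}$$
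Their errors are of order $[(1-q)\sqrt{\chi_n}]^{-1}$. They treat a thin window around $q=1$ separately, and leave open a simultaneous treatment of all $q<1$.

Dunster obtained rigorous uniform asymptotics on each side of the transition, but at a distance from it: for $q<1$ in [6], and for $n\le(1-\delta)2c/\pi$ in [8]. Inside the transition, Slepian [14] found formally a quantization rule containing $\arg\Gamma$, and the approximation $\lambda_n\approx(1+e^{2\pi\eta})^{-1}$ with $\eta\approx(\chi_n-c^2)/(4c)$.

Our main result, Theorem 2, extends the three formulas (2) to all $q$ and to all orders. We construct approximants $\widetilde\chi$ and $\widetilde\psi$ from $n$ and $c$ alone, using quadratures and Bessel, Coulomb and Hermite functions. With a number of terms proportional to $n+c$, they satisfy
$$|\chi_n-\widetilde\chi|+\sup_{[-1,1]}|\psi_n-\widetilde\psi|+\Big|\frac{\widetilde\psi(1)}{\psi_n(1)}-1\Big|\le Ce^{-\delta(n+c)} \tag{3}$$
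for $n+c\ge C$, where $C,\delta>0$ are absolute. No relation between $n$ and $c$ is assumed.

We also prove an identity, Theorem 1, valid for all $n\ge0$ and $c>0$:
$$\psi_n(x)=\psi_n(1)\sqrt{\frac{2}{\pi(1-\lambda_n)}}\;\frac{F_\eta(\zeta(x))}{\sqrt{(1-x^2)|\zeta'(x)|}},\qquad \lambda_n=\frac1{1+e^{2\pi\eta}}. \tag{4}$$
Here $F_\eta$ is a Coulomb function, and $\zeta$ maps the right half-plane conformally onto a domain defined by $n$ and $\eta$ only.

Several of the tools are classical. Expanding the change of variable goes back to Cherry [4]. Whittaker approximations for a pole coalescing with a turning point are studied in [7]. Formal reductions to the Weber and Whittaker equations, with factorial bounds, appear in [1, 10], and we prove the uniform version that we need. Bremer [3] uses non-oscillatory solutions of the Riccati equation to compute PSWFs. The link between accessory parameters and conformal maps goes back to Schwarz and Klein. To our knowledge, (3) and (4) are new.

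Section 2 proves (4). Section 3 constructs the explicit changes of variable and compares them with $\zeta$. Section 4 proves the uniform approximations. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

## 2. An exact formula for the PSWFs.

Setting $u=\sqrt{1-x^2}\,\psi$ turns $\mathcal L_c\psi=\chi\psi$ into
$$u''+Qu=0,\qquad Q=\frac{\chi-c^2x^2}{1-x^2}+\frac1{(1-x^2)^2}. \tag{5}$$
If $Y''+PY=0$, its Liouville transform $|\zeta'|^{-1/2}Y(\zeta)$ solves the equation with coefficient
$$\zeta'^2P(\zeta)+\tfrac12\{\zeta,x\},\qquad \{\zeta,x\}=\zeta'''/\zeta'-\tfrac32(\zeta''/\zeta')^2. \tag{6}$$

### 2.1. Coulomb functions and their phase.

For real $\eta$, put $\lambda=(1+e^{2\pi\eta})^{-1}$. Let $\sigma(\eta)=\arg\Gamma(\frac12+i\eta)$ be continuous with $\sigma(0)=0$. The equation
$$Y''+P_\eta Y=0,\qquad P_\eta(\rho)=1+\frac{2\eta}\rho+\frac1{4\rho^2}, \tag{7}$$
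has the Whittaker solutions
$$H^\pm=e^{-\pi\eta/2\pm i(\pi/4-\sigma)}W_{\pm i\eta,0}(\mp2i\rho)\sim e^{\pm i\ell(\rho)},\qquad \ell=\rho+\eta\log2\rho+\frac\pi4-\sigma. \tag{8}$$
The asymptotics hold as $\rho\to\infty$ with $|\arg\rho|\le\pi-\delta$. At the origin we use [5, §13.14]
$$W_{\kappa,0}(z)=-\frac{\sqrt z}{\Gamma(\frac12-\kappa)}\Big(\log z+\frac{\Gamma'}{\Gamma}(\tfrac12-\kappa)-2\Gamma'(1)+o(1)\Big),$$
together with $|\Gamma(\frac12+i\eta)|^2=\pi/\cosh\pi\eta$ and $\operatorname{Im}\frac{\Gamma'}\Gamma(\frac12+i\eta)=\frac\pi2\tanh\pi\eta$. These give
$$F_\eta:=\frac{H^+-H^-}{2i}=\sqrt{\pi(1-\lambda)\rho}\;e^{-i\rho}\,{}_1F_1(\tfrac12+i\eta;1;2i\rho), \tag{9}$$
$$\pi(1-\lambda)H^\pm/F_\eta=-\log\rho+b(\rho)\pm i\pi(1-\lambda), \tag{10}$$
where $b$ is meromorphic in $\mathbb C$, real on $\mathbb R$ and finite at $0$.

Let $\Theta_\eta$ be the continuous argument of $H^+$ on $(0,\infty)$ with $\Theta_\eta(0+)=0$. The Wronskian relation gives
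$$\Theta_\eta'=\frac1{H^+H^-}>0,\qquad F_\eta=\frac{\sin\Theta_\eta}{\sqrt{\Theta_\eta'}},\qquad P_\eta=\Theta_\eta'^2+\tfrac12\{\Theta_\eta,\rho\}. \tag{11}$$
Moreover $\Theta_\eta-\ell\to0$ at $+\infty$. Indeed, the limit lies in $2\pi\mathbb Z$ and is continuous in $\eta$. It vanishes for $\eta=0$, where $F_0=\sqrt{\pi\rho/2}\,J_0$.

**Lemma 1.** *For $\theta\ge\pi/2$, the function $\Theta_\eta^{-1}$ continues analytically along the half-line $\theta+is$, $s\ge0$. The image is a simple regular curve $\mathcal C_\theta$. It lies in the open upper half-plane for $s>0$, and tends to infinity with argument tending to $\pi/2$.*

*Proof.* The meromorphic function $g=H^+/H^-=e^{2i\Theta_\eta}$ is locally injective. We must lift the path $e^{2i\theta-2s}$ through $g$. We use three properties of $g$ in the closed upper half-plane.

(a) By (10), $|g|=1$ on $(0,\infty)$ and $g\to1$ at $0$. On $(-\infty,0)$ the values of $g$ lie on the circle with diameter $[\lambda/(2-\lambda),1]$.

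(b) The function $g$ has no zero with $\operatorname{Im}\rho>0$. Otherwise $y(s)=H^+(s\rho)$ vanishes at $1$ and decays exponentially. Then (7) and Hardy's inequality give
$$\rho^2\int_1^\infty|y|^2+2\eta\rho\int_1^\infty\frac{|y|^2}s=\int_1^\infty\Big(|y'|^2-\frac{|y|^2}{4s^2}\Big)\ge0 .$$
This quadratic equation for $\rho$ has only real roots.

(c) As $\rho\to\infty$ we have $1/g=g_0+e^{-2i\ell}(1+o(1))$. Here $g_0=0$ in the sector $0\le\arg\rho\le3\pi/4$. In the sector $\pi/4\le\arg\rho\le\pi$, $g_0$ is another constant, as one sees by expressing $H^-$ through $H^+$ and $W_{-i\eta,0}(2\rho e^{-3\pi i/2})$. Hence $1/g$ has no finite limit along a path to infinity. On such a path $\operatorname{Im}\ell$ would be bounded, the path would end in one sector, and $\ell$ would converge.

First take $\theta=\pi/2$, and let $[0,s_0)$ be the maximal interval of the lift in the upper half-plane. By (a), the lift has no real cluster point as $s\to s_0$. A non-real cluster point would force $s_0<\infty$ by (b), and the lift could then be continued. So the lift tends to infinity, and $s_0=\infty$ by (c).

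Two lifts with different $\theta$ cannot meet. At a common point they would have the same $s$ and the same $e^{2i\theta}$, and so the same starting point by uniqueness of lifts. Thus $\mathcal C_{\pi/2}$ separates every lift with $\theta>\pi/2$ from $(-\infty,0]$, and the same argument applies to it.

The curve is simple because $|g|$ decreases along it. By (c), $g\sim e^{2i\ell}$ on it, so $\operatorname{Re}\ell$ stays bounded. Therefore $\operatorname{Re}\rho=O(\log|\rho|)$. ∎

### 2.2. The conformal change of variable.

Take $\theta=\pi(n+1)/2$. Let $\Omega_{n,\eta}$ be the domain that contains $0$ and is bounded by $\mathcal C_\theta$ and its complex conjugate.

**Theorem 1.** *Let $n\ge0$ and $c>0$, and define $\eta$ by $\lambda_n(c)=(1+e^{2\pi\eta})^{-1}$. Let $\zeta$ be the conformal map of $\{\operatorname{Re}x>0\}$ onto $\Omega_{n,\eta}$ with $\zeta(1)=0$ and $\zeta'(1)<0$. Then (4) holds on $[0,1)$, and*
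$$c=-\lim_{x\to+\infty}\zeta'(x),\qquad \chi_n=c^2-\frac12+4\eta|\zeta'(1)|+\frac{\zeta''(1)}{2|\zeta'(1)|}. \tag{12}$$

*Proof.* Let $Q_1=\zeta'^2P_\eta(\zeta)+\frac12\{\zeta,x\}$. We show that $Q_1$ has the form (5) for some bandwidth $c_1$, and then that $c_1=c$.

By symmetry, $\zeta$ decreases on $(0,\infty)$ from $\Theta_\eta^{-1}(\theta)$ to $-\infty$. By reflection it extends across the imaginary axis, with $\zeta'\ne0$. Near that axis put $\vartheta=\Theta_\eta\circ\zeta$. The function $\vartheta-\theta$ is real on the real axis and imaginary on the imaginary axis, so it is odd. By (11), $Q_1=\vartheta'^2+\frac12\{\vartheta,x\}$ is even there. Hence $Q_1$ extends to an even meromorphic function in $\mathbb C$. Its only poles are $\pm1$, with leading terms $\frac14(1\mp x)^{-2}$.

The Koebe distortion theorem and the Kraus–Nehari inequality [13], transferred to the half-plane, give
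$$|\zeta'(x)|\le C\Big(\frac{|x|^2}{\operatorname{Re}x}\Big)^3\quad(|x|\ge2),\qquad |\{\zeta,x\}|\le\frac3{2(\operatorname{Re}x)^2}. \tag{13}$$
So $|Q_1|\le C(|x|^2/|\operatorname{Re}x|)^6$ for $|x|\ge2$. On the circle $|x|=r$ we have $|1+x^2/r^2|=2|\operatorname{Re}x|/r$. Thus $(1-x^2)^2(1+x^2/r^2)^6Q_1$ is $O(r^{10})$ on that circle, and so inside it. By Liouville's theorem, $Q_1$ is rational.

By Lemma 1, $\Omega_{n,\eta}$ lies between two sectors symmetric about the real axis, of openings $3\pi/4$ and $5\pi/4$. Comparing hyperbolic distances gives $\delta x^{3/4}\le|\zeta(x)|\le Cx^{5/4}$ for large $x>0$. For such $x$ we also have $Q_1=\zeta'^2(1+o(1))+O(x^{-2})$.

If $Q_1(\infty)=0$, it follows that $\zeta=O(\log x)$. If $Q_1(\infty)=\infty$, it follows that $|\zeta|\ge\delta x^2$. Both are excluded. So $Q_1(\infty)=c_1^2$ with $c_1>0$, and $\zeta'\to-c_1$. Therefore $Q_1$ has the form (5), with $c_1$ and some real $\chi$. Comparing the coefficients of $(1-x)^{-1}$ gives (12) for $c_1$ and $\chi$.

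The function $\psi=F_\eta(\zeta)/\sqrt{(1-x^2)|\zeta'|}$ solves $\mathcal L_{c_1}\psi=\chi\psi$. By (9) it is analytic at $1$, with $\psi(1)^2=\pi(1-\lambda)/2$. It equals $\sin\vartheta/\sqrt{(1-x^2)|\vartheta'|}$, where $\vartheta$ decreases from $\pi(n+1)/2$ to $0$ on $[0,1]$. So it has the parity of $n$ and has $n$ zeros in $(-1,1)$. Hence it is a multiple of $\psi_{n,c_1}$.

To compute $\lambda_n(c_1)$, consider for $\operatorname{Im}x>0$ the function
$$f(x)=\int_{-1}^1k(x-y)\psi(y)\,dy,\qquad k(s)=e^{ic_1s}/s .$$
Since $(sk)''+c_1^2sk=0$, the operator $\mathcal L_{c_1}$ acts on $k(x-y)$ in the same way in $x$ and in $y$. So $\mathcal L_{c_1}f=\chi f$. By the Plemelj formula, $\operatorname{Im}(f/\psi)$ equals $\pi(\lambda_n(c_1)-1)$ on $(0,1)$ and $\pi\lambda_n(c_1)$ on $(1,\infty)$.

Also $f/\psi\to0$ along the positive imaginary axis. Indeed $f(iy)\to0$, while $|\psi(iy)|$ increases, by parity and the equation $((1+y^2)\psi_y)_y=(\chi+c_1^2y^2)\psi$.

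The map $\zeta$ sends the first quadrant into the lower half-plane. By (10), the imaginary part of $G=\pi(1-\lambda)H^-(\zeta)/F_\eta(\zeta)$ equals $\pi(\lambda-1)$ on $(0,1)$ and $\pi\lambda$ on $(1,\infty)$. By Lemma 1, $G\to0$ along the positive imaginary axis.

Both $G$ and $f/\psi$ are non-constant quotients of a solution by $\psi$, so $f/\psi=AG+B$. The limits give $B=0$. The imaginary parts show that $A$ is real, then that $A=1$, and then that $\lambda_n(c_1)=\lambda=\lambda_n(c)$. Finally $\partial_c\log\lambda_n=2\psi_n(1)^2/c>0$ by [9], so $c_1=c$. ∎

**Remark 1.** By (12), the pair $(n,\lambda_n)$ determines $c$, $\chi_n$ and $\psi_n$ through one Riemann map. By (13), the Schwarzian term in (6), which the WKB method neglects, is at most $\frac34(\operatorname{Re}x)^{-2}$ for all $n$ and $c$.

## 3. Liouville transformations of arbitrary order.

In this section $\chi$ need not be an eigenvalue. Put
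$$N=\sqrt{\chi+c^2},\qquad \mu=N^{-2},\qquad \tau=\chi/N^2,\qquad R(x)=\frac{\tau-(1-\tau)x^2}{1-x^2}.$$
We regard $\tau\in[0,1]$ and $\mu$ as independent, with $x_*^2=\tau/(1-\tau)$. We use three model equations $Y''+(N^2V(t,\alpha)+U(t))Y=0$, each on compact intervals $I$ that we call admissible.

| model | $V$ | $U$ | $m(t)$ | admissible $I$ |
|---|---|---|---|---|
| Bessel | $1/(4t)$ | $1/(4t^2)$ | $t$ | $1\in I\subset[0,1]$, $x_*\notin I$ |
| Coulomb | $1+\alpha/t$ | $1/(4t^2)$ | $t$ | $1,x_*\in I\subset[0,\infty)$, $x_*>0$ |
| Hermite | $\alpha-t^2$ | $0$ | $1$ | $I=[-b,b]$, $x_*<b<1$ |

The Bessel model has no parameter, and there we set $\alpha=\beta=0$ below. By (6), a map $t(x)$ carries the model to (5) exactly when
$$t'^2V(t,\alpha)=R+\mu\,\mathcal S[t],\qquad \mathcal S[t]=\frac1{(1-x^2)^2}-t'^2U(t)-\tfrac12\{t,x\}. \tag{14}$$
For $\mu=0$ we take the following solutions, in the order of the table:
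$$\begin{aligned}
&t_0=\Big(\int_x^1\sqrt R\Big)^2;\\
&\int_0^{t_0}\sqrt{|1+\alpha_0/s|}\,ds=\int_x^1\sqrt{|R|},&&\alpha_0=\frac2\pi\int_1^{x_*}\sqrt{|R|};\\
&\int_0^{t_0}\sqrt{|\alpha_0-s^2|}\,ds=\int_0^x\sqrt{|R|},&&\alpha_0=\frac4\pi\int_0^{x_*}\sqrt R .
\end{aligned} \tag{15}$$
These choices match simple zeros with simple zeros and simple poles with simple poles. So for each fixed $\tau$, the function $t_0$ is analytic on $I$ with $t_0'\ne0$. This remains true in the two confluent cases. There $t_0=(1-x)/\sqrt2$ (Coulomb, $\tau=\frac12$) and $t_0^2=2-2\sqrt{1-x^2}$ (Hermite, $\tau=0$).

We seek $t=\sum t_k\mu^k$ and $\alpha=\sum\alpha_k\mu^k$, with $t_k=m(z)w_k(z)$ and $z=t_0(x)$. Multiply (14) by $m(z)(dx/dz)^2$. At order $k\ge1$, the pair $(w,\beta)=(w_k,\alpha_k)$ must solve
$$L(w,\beta):=2\Pi w'+\Pi'w+\beta=g,\qquad \Pi(z)=m(z)^2V(z,\alpha_0), \tag{16}$$
where $g$ is computed from the earlier terms. The polynomial $\Pi$ is $z/4$, $z(z+\alpha_0)$ or $\alpha_0-z^2$. If $z_1,z_2$ are its roots, then
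$$w=\frac1{2\sqrt\Pi}\int_{z_1}^z\frac{g-\beta}{\sqrt\Pi},\qquad \beta=\frac1\pi\int_0^\pi g\Big(\frac{z_1+z_2}2+\frac{z_1-z_2}2\cos\varphi\Big)d\varphi, \tag{17}$$
with $z_1=\beta=0$ in the Bessel case.

This is the only holomorphic solution. Indeed, holomorphy at distinct roots means that the first integral vanishes at $z=z_2$, and holomorphy at a double root means $\beta=g(z_1)$. By uniqueness, the $t_k$ and $\alpha_k$ are real, and the $t_k$ are odd in the Hermite case.

Let $t^M,\alpha^M$ be the sums over $k\le M$. With $(t,\alpha)=(t^M,\alpha^M)$, the Liouville transforms of the model solutions satisfy
$$u''+\Big(Q+\frac r{1-x^2}\Big)u=0,\qquad r=(1-x^2)\Big(\frac{t'^2V(t,\alpha)-R}\mu-\mathcal S[t]\Big). \tag{18}$$

**Proposition 1.** *Let $I$ be admissible for all $\tau$ in a compact set $T$. There are a constant $C$ and a complex neighbourhood of $I\times T$ such that, for every $M\ge0$, the functions $t^M,\alpha^M,r$ are holomorphic there for complex $|\mu|\le(C(M+1))^{-2}$, and*
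$$|t^M-t_0|+|\alpha^M-\alpha_0|\le C|\mu|,\qquad |r|\le(C(M+1))^{2M+2}|\mu|^M. \tag{19}$$

*Proof.* By compactness it suffices to work near one $\tau_0\in T$. Take $z$, $\alpha_0$, $\Pi$ and $L$ at $\tau_0$, and let $x=X(z)$ be the inverse of $z$. Let $D_s$ be the complex $s$-neighbourhood of the interval $z(I)$. Fix a small $d$, and let $s\in[d,2d]$.

On holomorphic functions in $D_s$ we use the norms $\|g\|_s=\sup|g|$ and, for $v=(w,\beta)$, $\|v\|_s=\sup|w|+\sup|w'|+|\beta|$. Near $\partial D_s$, $|\Pi|$ is bounded below. There (17) bounds $w$, and (16) then bounds $w'$. By the maximum principle, $\|L^{-1}g\|_s\le C\|g\|_s$, uniformly in $s$.

Put $t=z+mw$ and $\alpha=\alpha_0+\beta$. Equation (14) becomes $\mathcal N(v)=g_\tau+\mu\mathcal E(v)$, where
$$\mathcal N(v)=m\,t_z^2\,V(t,\alpha),\qquad g_\tau=mX'^2R(X),\qquad \mathcal E(v)=mX'^2\mathcal S[t].$$
The map $\mathcal N$ is given by a holomorphic function of $(z,w,w',\beta)$, with $\mathcal N(0)=g_{\tau_0}$ and $\mathcal N'(0)=L$. The inverse function theorem gives small $a,b>0$, independent of $s$, with two properties. First, $\mathcal N$ is injective on $\|v\|_s<a$. Second, it has a holomorphic inverse from $\|g-g_{\tau_0}\|_s<b$ into that ball. For $\tau\in T$ near $\tau_0$, integrating the first-order equation shows that $\mathcal N^{-1}(g_\tau)$ is the solution (15).

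The double poles in $\mathcal S[t]$ at $x=1$ cancel, so $\mathcal E(v)$ is holomorphic in $D_s$. Cauchy's estimates for $t_{zz}$ and $t_{zzz}$ give $\|\mathcal E(v)\|_{s-h}\le Ch^{-2}$ when $\|v\|_s<2a$. Starting from any fixed $v_0$ with $\|v_0\|_{2d}<a$, define
$$v_{j+1}=\mathcal N^{-1}\big(g_\tau+\mu\mathcal E(v_j)\big),\qquad 0\le j\le M, \tag{20}$$
and reduce $s$ by $h=d/(2M+2)$ at each step. This is possible when $|\tau-\tau_0|$ is small and $|\mu|\le\mu_M:=(C(M+1))^{-2}$.

The result $v_{M+1}$ is holomorphic in $(\tau,\mu)$, and $\|v_{M+1}\|_{3d/2}<a$. Each step fixes one more Taylor coefficient in $\mu$. So the Taylor polynomial of degree $M$ of $v_{M+1}$ is the partial sum $v^M$ of the formal solution.

By Cauchy's estimate, the $k$-th coefficient is at most $a\mu_M^{-k}$ for $k\le M$. Taking $M=k$ bounds it by $a(C(k+1))^{2k}$. Summing over $k\ge1$ gives the first bound in (19), with a larger $C$.

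For $|\mu|\le\mu_M/2$ we have $\|v^M\|_{3d/2}<2a$. Hence $\mathcal N(v^M)-g_\tau-\mu\mathcal E(v^M)$ is bounded by $C$ on $D_d$. It vanishes to order $M+1$ at $\mu=0$, so Schwarz's lemma bounds it by $C(2|\mu|/\mu_M)^{M+1}$. This gives the bound on $r$. ∎

The Coulomb series is the expansion of the conformal map of Theorem 1.

**Corollary 1.** *Let $I\subset(0,\infty)$ be admissible for the Coulomb model on a compact set $T$. There is $C$ such that, if $\chi=\chi_n$, $\tau\in T$ and $N\ge C(M+1)$, then*
$$\sup_I|\zeta-Nt^M|+\Big|\log\frac{1-\lambda_n}{\lambda_n}-\pi N\alpha^M\Big|\le N\Big(\frac{C(M+1)}N\Big)^{2M+2}.$$

*Proof.* If no $C$ works, there is a sequence of counterexamples with $C\to\infty$, $N\to\infty$ and $\tau\to\tau_0$. The pair $(t,\alpha)=(\zeta/N,2\eta/N)$ solves (14) exactly.

Write $t=-Ak$, with $A>0$ and $k$ univalent, $k(1)=0$, $k'(1)=1$. Such functions $k$ form a compact family, so we may assume that they converge. Equation (14) reads $k'^2(A^2-A\alpha/k)=R+\mu\mathcal S[k]$. Hence $A^2$ and $A\alpha$ converge too.

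The limit of $A$ is not $0$, since $(1-x^2)R$ vanishes at $x_*$ while $(1-x^2)k'^2/k$ does not. So the limit of $(t,\alpha)$ is a decreasing solution for $\mu=0$, with $t(1)=0$ and $t(x_*)=-\alpha$. It is therefore $(t_0,\alpha_0)$.

Thus the exact solution $v$ eventually satisfies $\|v\|_{2d}<a$. Take it as $v_0$ in (20). At the given value of $\mu$, all the $v_j$ equal $v$. Cauchy's estimate then gives $\|v-v^M\|_d\le2a(\mu/\mu_M)^{M+1}$, a contradiction. ∎

## 4. Uniform approximation of the PSWFs and corollaries.

### 4.1. Comparison lemmas.

Put $\Delta(\eta)=\eta\log|\eta|-\eta-\sigma(\eta)$. By Stirling's formula it is bounded on $\mathbb R$.

**Lemma 2.** *Let $(\rho/N,2\eta/N)$ lie in a small complex neighbourhood of a compact subset of $\{(t,\alpha)\in\mathbb R^2:t>\max(0,-\alpha)\}$. Then, for large $N$,*
$$\partial_\rho\log W_{\pm i\eta,0}(\mp2i\rho)=\pm i\sqrt{1+2\eta/\rho}+O(1/N). \tag{21}$$
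*If $\rho$ and $\eta$ are real, then also*
$$\Theta_\eta(\rho)=\int_{\max(0,-2\eta)}^\rho\sqrt{1+2\eta/s}\,ds+\frac\pi4+\Delta(\eta)+O(1/N). \tag{22}$$

*Proof.* We use the Liouville–Green theorem [11, Ch. 6, Theorem 11.1]. Along a path from infinity on which $\operatorname{Re}\int f^{1/2}$ is nondecreasing, the equation $Y''=(f+g)Y$ has a solution $f^{-1/4}e^{\int f^{1/2}}(1+e_1)$ with
$$|e_1|,\ |f^{-1/2}e_1'|\le e^{\mathcal V}-1,\qquad \mathcal V=\int\big|f^{-1/4}(f^{-1/4})''-gf^{-1/2}\big|\,|d\rho| .$$
Take $f=-1-2\eta/\rho$ and $g=-1/(4\rho^2)$. For (21) use vertical half-lines, on which $\operatorname{Re}\sqrt{1+2\eta/\rho}>0$. For (22) use $[\rho,\infty)$. In both cases the integrand of $\mathcal V$ is $O(|\rho|^{-2})$, so $\mathcal V=O(1/N)$.

The constant in (22) follows from $\Theta_\eta-\ell\to0$, because the integral there equals
$$\sqrt{\rho(\rho+2\eta)}+\eta\log\frac{\rho+\eta+\sqrt{\rho(\rho+2\eta)}}{|\eta|}.\qquad ∎$$

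**Lemma 3.** *Let $u_1,u_2$ have no zeros on $[0,l]$, and put $y_j=u_j'/u_j$. Suppose that $\operatorname{Re}y_j\le-\delta N$, $|y_j|\le CN$ and $|u_1''/u_1-u_2''/u_2|\le\varepsilon$. Then, on $[0,l/2]$,*
$$|y_1-y_2|\le\frac\varepsilon{2\delta N}+2CNe^{-\delta lN}.$$

*Proof.* Integrate $(y_1-y_2)'+(y_1+y_2)(y_1-y_2)=u_1''/u_1-u_2''/u_2$ backwards from $l$. ∎

The next lemma gives a relative error even where $\psi_n$ is exponentially small.

**Lemma 4.** *Let $r$ be real, even and continuous, with $|r|\le\varepsilon$. Let $\widehat\psi$ be a bounded solution of $(\mathcal L_c-r)\widehat\psi=\widetilde\chi\widehat\psi$ with exactly $n$ zeros in $(-1,1)$, normalized like $\psi_n$. Then $|\widetilde\chi-\chi_n|\le\varepsilon$. If $N^2=\chi_n+c^2\ge1$ and $N^2\varepsilon$ is below a small absolute constant, then*
$$|\widehat\psi-\psi_n|\le CN^2\varepsilon\Big(|\psi_n|+\frac{(1-x^2)|\psi_n'|}N\Big).$$

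*Proof.* By Sturm's theorem, $\widetilde\chi$ is the eigenvalue of index $n$ of $\mathcal L_c-r$. The min–max principle gives the first claim.

Put $p=1-x^2$ and $r_1=r+\widetilde\chi-\chi_n$, so that $|r_1|\le2\varepsilon\le1$. For $0\le s\le1$, let $\phi=\phi_s$ be the bounded solution on $[0,1]$ of
$$(p\phi')'+V_s\phi=0,\qquad V_s=\chi_n-c^2x^2+sr_1,\qquad \phi(1)=1 .$$
Set
$$y=p\phi',\qquad Z=\phi+iy/N=|Z|e^{i\omega},\qquad E=y^2+\big(1+p(V_0+1)_+\big)\phi^2 .$$
Where $V_0+1>0$, the function $p(V_0+1)$ decreases. There $E'\le2(1/p+1-sr_1)\phi y\le(1/p+2)E$. Where $V_0+1\le0$, we have $V_s\le0$ up to $x=1$. There $\phi>0\ge y$, and so $E'\le0$.

By Gronwall's lemma, $\phi(x')^2\le C\sqrt{(1-x)/(1-x')}\,E(x)$ for $x\le x'<1$. Hence
$$\int_x^1\phi^2\le CN^2(1-x)|Z(x)|^2 .$$
Green's formula now gives
$$|\partial_s\omega|=\frac1{N|Z|^2}\Big|\int_x^1r_1\phi^2\Big|\le CN\varepsilon(1-x).$$
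We also have $(\log|Z|)'=(N/p-V_s/N)\sin\omega\cos\omega$ and $Z(1)=1$. Differentiating in $s$ and integrating from $1$ gives $|\partial_s\log|Z||\le CN^2\varepsilon$.

Therefore $|\phi_1-\phi_0|\le CN^2\varepsilon|Z_0|$. Since $\int p\phi_0'^2\le\chi_n\int\phi_0^2$, we have $\|Z_0\|_2^2\le2\|\phi_0\|_2^2$. So $\|\phi_1\|_2=\|\phi_0\|_2(1+O(N^2\varepsilon))$, and the lemma follows on normalizing. ∎

### 4.2. Approximation of $\chi_n$, $\psi_n$ and $\psi_n(1)$.

Let $\chi^0$ solve $\mathcal A(\chi^0)=\frac\pi2(n+\frac12)$. This is the approximate eigenvalue of [2], which builds on bounds of Osipov [12]. Put $q^0=c^2/\chi^0$ and $\mathcal J=[0.9\chi^0,1.1\chi^0]$.

For $\chi\in\mathcal J$ we define a number $\mathcal A_M(\chi)$ and a function $u$ on $[0,1]$. From now on $t=t^M$ and $\alpha=\alpha^M$, and $\zeta,\eta$ denote the explicit quantities below.

- **Case I, $q^0\le\frac12$.** Use the Bessel model on $[0,1]$, with $\zeta=N\sqrt t$ and $\eta=0$.
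- **Case II, $\frac12<q^0<2$.** Use the Coulomb model on $[0,2]$, with $\zeta=Nt$ and $\eta=N\alpha/2$.
- **Case III, $q^0\ge2$.** Here $x_*<0.75$. Use the Hermite model on $[-0.9,0.9]$, with $\xi=\sqrt N\,t$. Let $t_b$ be the partial sum for the Bessel model on $[0.8,1]$.

In Cases I and II, put
$$\mathcal A_M=\Theta_\eta(\zeta(0))-\frac\pi4,\qquad u=|\zeta'|^{-1/2}F_\eta(\zeta).$$
In Case III, let $h_n$ be the $L^2$-normalized Hermite function, and put
$$\mathcal A_M=\frac\pi4N\alpha,\qquad u=\begin{cases}u_1=\sqrt{\pi/2}\;\xi'^{-1/2}h_n(\xi),&0\le x\le0.8,\\[2pt] u_2=B\,|t_b/t_b'|^{1/2}I_0(N\sqrt{-t_b}),&0.8\le x\le1,\end{cases}$$
where $B$ makes $u$ continuous. In all cases, we choose $\widetilde\chi\in\mathcal J$ and define $\widetilde\psi$ by
$$\mathcal A_M(\widetilde\chi)=\frac\pi2\Big(n+\frac12\Big),\qquad \widetilde\psi(x)=\frac{u(x)}{\sqrt{2\mathcal A_M'(\widetilde\chi)(1-x^2)}}. \tag{23}$$
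Here $u$ is taken at $\chi=\widetilde\chi$ and extended to $[-1,1]$ with the parity of $n$. The derivative $\mathcal A_M'$ is taken at fixed $c$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $n,M\ge0$ be integers and $c>0$, with $n+c\ge C(M+1)$. Put*
$$\varepsilon_M=\frac{(C(M+1))^{2M+2}}{(n+c)^{2M}} .$$
*Then the first equation in (23) has a root $\widetilde\chi\in\mathcal J$, and every such root satisfies*
$$|\chi_n-\widetilde\chi|\le\varepsilon_M. \tag{24}$$
*If $M\ge2$, then $\mathcal A_M'(\widetilde\chi)>0$ and, for all $x\in[-1,1]$,*
$$|\psi_n(x)-\widetilde\psi(x)|\le(n+c)^2\varepsilon_M\Big(|\psi_n(x)|+\frac{(1-x^2)|\psi_n'(x)|}{n+c}\Big). \tag{25}$$

*Proof.* The ratio $\mathcal A/\sqrt\chi$ increases with $\chi$. It is at most $\pi/2$, and at least $1$ when $q\le1$. Hence $N\asymp n+c$ on $\mathcal J$. In each case $\tau$ stays in a fixed compact set to which Proposition 1 applies.

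Let $\varepsilon=(C_1(M+1))^{2M+2}N^{-2M}$, where $C_1$ is a large absolute constant and $C$ is much larger than $C_1$. Then $\varepsilon/N$ is small, and $N^2\varepsilon$ is small if $M\ge2$. The terms $N^ae^{-\delta N}$ that occur below are $O(\varepsilon)$, because $e^{-y}\le(2M)!\,y^{-2M}$.

A dot denotes $\partial_\chi$ at fixed $c$. By (19), $r=O(\varepsilon)$ for complex $\chi$ within distance $1$ of $\mathcal J$. So $\dot r=O(\varepsilon)$ on $\mathcal J$.

*Existence of the root.* In Cases I and II, (15), (19) and (22) give
$$\mathcal A_M=\mathcal A+\Delta(\eta)+O(N^{-1}\log N), \tag{26}$$
and $\mathcal A\asymp N$. In Case III we have $\mathcal A_M=\mathcal A+O(1/N)$ and $\mathcal A(\chi^0)\ge\pi/4$. The ratio $\mathcal A/\mathcal A(\chi^0)$ is at most $\sqrt{0.9}$ at the left end of $\mathcal J$ and at least $\sqrt{1.1}$ at the right end. So a root exists. Fix any root.

*Reduction.* We shall construct $\widehat u=u(1+O(\varepsilon/N))$, equal to $u$ near $1$, with two properties. Its extension by parity has $n$ zeros in $(-1,1)$. This extension solves (18) with $r$ replaced by an even function that is $O(\varepsilon)$. For $M\ge2$ we shall also prove
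$$\int_0^1\frac{u^2}{1-x^2}\,dx=\mathcal A_M'(\widetilde\chi)\,(1+O(\varepsilon)). \tag{27}$$
Lemma 4, applied to the normalized multiple of $\widehat u/\sqrt{1-x^2}$, then gives (24) and (25).

*Cases I and II.* By (11), $u=a\sin\vartheta$, where $\vartheta=\Theta_\eta\circ\zeta$ and $a=|\vartheta'|^{-1/2}$. The phase $\vartheta$ decreases from $\pi(n+1)/2$ to $0$ on $[0,1]$. So the extension of $u$ has $n$ zeros. Put $\gamma=a'(0)/a(0)$. We claim that
$$\gamma=O(\varepsilon/N),\qquad \dot\gamma=O(\varepsilon/N). \tag{28}$$

Let $f_\pm=(-\zeta')^{-1/2}W_{\pm i\eta,0}(\mp2i\zeta)$. Then $2\gamma=(f_+'/f_++f_-'/f_-)(0)$, which is holomorphic for $|\chi-\widetilde\chi|<1$. For these $\chi$, and for $x$ in a fixed small disc about $0$, (21) gives $f_\pm'/f_\pm=\mp iN\sqrt R+O(1)$.

So $f_-(is)$ and $f_+(-is)$ both have logarithmic derivative $-N\sqrt{R(is)}+O(1)$ in $s$. Since $Q$ is even, the coefficients of their equations differ by $O(\varepsilon)$. At $s=0$ the logarithmic derivatives differ by $2i\gamma$. Lemma 3 bounds $\gamma$, and Cauchy's estimate then bounds $\dot\gamma$. This proves (28).

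If $n$ is odd, then $u(0)=0$ and we take $\widehat u=u$. If $n$ is even, then $u'(0)=\gamma u(0)$. On $[0,\delta/N]$ we then have $|u|\asymp|u(0)|$ and $u'/u=O(N)$. Choose a fixed smooth $\omega$ that vanishes beyond $\delta$ and has $\omega'(0)=1$. Put $\widehat u=u\exp(-\gamma\omega(Nx)/N)$. Then $\widehat u'(0)=0$ and $\widehat u''/\widehat u-u''/u=O(N\gamma)=O(\varepsilon)$.

For (27), differentiate (18) in $\chi$ and apply Green's formula. The boundary term at $1$ vanishes, because $u/\sqrt{1-x^2}$ is analytic there. We obtain
$$\int_0^1\frac{(1+\dot r)u^2}{1-x^2}\,dx=(u\dot u'-u'\dot u)(0)=\Big(\dot\vartheta+\dot\gamma u^2+\frac{\dot a}a\sin2\vartheta\Big)(0)=\mathcal A_M'+\dot\gamma\,u(0)^2 .$$
Since $u(0)^2\le CN\int_0^1u^2$, (28) gives (27).

*Case III.* The quantity $\Lambda=N\alpha$ equals $2n+1$ at the root. So $u_1$ solves (18) on $[-0.9,0.9]$, and it has the parity of $n$. For $\xi>\sqrt\Lambda$ we have $h_n>0$ and
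$$\sqrt{\xi^2-\Lambda}\le-h_n'/h_n\le\xi .$$
The left bound holds because $h_n'^2-(\xi^2-\Lambda)h_n^2$ decreases to $0$. The right bound holds because all zeros of the Hermite polynomial are real and less than $\xi$.

On $[0.77,0.9]$ we have $\xi^2-\Lambda\ge\delta N$, so $-u_1'/u_1\asymp N$ there. Since $|h_n|\le1$, the quantities $u_1(0.8)$, $u_1'(0.8)$ and $\int_{\xi(0.8)}^\infty h_n^2$ are $O(e^{-\delta N})$. The same holds for $\int_{0.8}^1u_2^2/(1-x^2)$, because $I_0$ is increasing. The extension of $u$ has exactly the $n$ zeros of $h_n(\xi)$.

Since $I_0'/I_0\to1$ at infinity, we also have $-u_2'/u_2\asymp N$ on $[0.8,0.9]$. Put $g=\log(u_1/u_2)$, so that $g(0.8)=0$. On $[0.8,0.85]$, Lemma 3 gives $g,g'=O(\varepsilon/N)$, and the equation in its proof gives $g''=O(\varepsilon)$.

Choose a fixed smooth $\omega$ that equals $1$ near $0.8$ and $0$ beyond $0.85$. Take $\widehat u=u_1$ on $[0,0.8]$ and $\widehat u=u_2e^{\omega g}$ on $[0.8,1]$. This function is smooth on $[0,1)$, and $\widehat u''/\widehat u=u_2''/u_2+O(\varepsilon)$ on $[0.8,1)$.

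For (27), differentiate $\widetilde Q:=Q+r/(1-x^2)=\xi'^2(\Lambda-\xi^2)+\frac12\{\xi,x\}$ in $\chi$. With $v=\dot\xi/\xi'$, this gives
$$\frac{1+\dot r}{1-x^2}-\dot\Lambda\xi'^2=2\widetilde Qv'+\widetilde Q'v+\tfrac12v''' .$$
Multiplied by $u_1^2$, the right side is the derivative of $v(u_1'^2+\widetilde Qu_1^2)-v'u_1u_1'+\frac12v''u_1^2$. The functions $v,v',v''$ are bounded. Integrating over $[-0.8,0.8]$, we get
$$\int_{-0.8}^{0.8}\frac{(1+\dot r)u_1^2}{1-x^2}\,dx=\frac\pi2\dot\Lambda+O(e^{-\delta N})=2\mathcal A_M'+O(e^{-\delta N}).$$
The left side is $\asymp1/N$, because $\xi'\asymp\sqrt N$. This proves (27). ∎

**Corollary 2.** *Take $M+1=\lfloor(n+c)/(eC)\rfloor$, with $C$ as in Theorem 2. Then (3) holds whenever $n+c$ exceeds an absolute constant. In particular, with relative error $O(e^{-\delta(n+c)})$, the value $\psi_n(1)^2$ equals*
$$\frac{\pi}{4\mathcal A_M'(\widetilde\chi)},\qquad \frac{\pi}{4(1+e^{-2\pi\eta})\,\mathcal A_M'(\widetilde\chi)},\qquad \frac{B^2}{4\mathcal A_M'(\widetilde\chi)}$$
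*in Cases I, II and III, respectively.*

*Proof.* We have $\varepsilon_M\le(n+c)^2e^{-2(M+1)}$. The identity $(1-x^2)\psi_n'=\int_x^1(\chi_n-c^2y^2)\psi_n\,dy$ gives $|\psi_n'|\le C(n+c)^2(1-x)^{-1/2}$ on $[0,1)$. So the bracket in (25) is $O((n+c)^2)$. At $x=1$ it equals $\psi_n(1)$. The three displayed values are $\widetilde\psi(1)^2$, by (9) and $I_0(0)=1$. ∎

**Remark 2.** The first terms are the known approximations. In Case I we have $N\sqrt{t_0}=\sqrt\chi\,S$. So (23), with $M=0$ and $\mathcal A_M$ replaced by $\mathcal A$, is (2). In Case II, (26) contains Slepian's $\arg\Gamma$ correction. In Case III at $\tau=0$ we have $t_0=x+x^3/8+\cdots$, and (17) gives $\alpha_1=5/8$. For fixed $n$, (24) with $M=1$ then gives the classical formula
$$\chi_n=(2n+1)c-\frac{(2n+1)^2+5}8+O(1/c).$$

**Remark 3.** Unlike [2], we have not computed numerical values for the constants. We do not claim that $\delta$ in (3), or the factor $(n+c)^2$ in (25), is optimal.
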